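\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,esint,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\m}{\mathfrak m}
\newcommand{\sd}{\mathsf d}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
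\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}

\title[Wasserstein gradient flows without curvature bounds]{Gradient flow formulation of nonlinear diffusion equations on metric graphs and Poincar\'e spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Wasserstein gradient flow formulation of McKean--Vlasov equations on metric graphs, due to Erbar, Forkert, Maas and Mugnolo, in two directions. On a metric graph we prove it for every strictly convex $C^1$ internal energy and in every $L^p$-Wasserstein space, and we identify the metric slope with the dissipation. We then obtain the same results on every compact doubling space with a Poincar\'e inequality. In high dimension this requires a growth condition on the pressure, which the entropy always satisfies. The proofs rest on an HWI inequality that holds, up to a constant, without any curvature bound. Examples show that the growth exponent is optimal and that the result fails on general metric measure spaces.
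\end{abstract}

\maketitle

\section{Introduction}

This article concerns the variational description of diffusion equations on spaces where the energy has no geodesic convexity.

Let $(X,\sd)$ be a compact metric space with a reference measure $\m$, and let $p,q\in(1,\infty)$ be conjugate exponents. For a probability measure $\mu=\rho\m$ consider the free energy
\[
\cF(\mu)=\int U(\rho)\dd\m+\frac12\iint W(x,y)\dd\mu(x)\dd\mu(y),
\]
with $U$ strictly convex and $C^1$, and $W$ symmetric and Lipschitz. Put $W[\mu]=\int W(\cdot,y)\dd\mu(y)$. Following Jordan, Kinderlehrer and Otto \cite{JKO}, one expects the gradient flow of $\cF$ for the Wasserstein distance $W_p$ to be
\begin{equation}\label{eq:PDE}
\partial_t\rho=\nabla\cdot\big(\rho|w|^{q-2}w\big),\qquad w=\nabla\big(U'(\rho)+W[\mu]\big),
\end{equation}
with dissipation $\cI(\mu)=\int|w|^q\dd\mu$. The divergence is taken relative to $\m$.

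Erbar, Forkert, Maas and Mugnolo \cite{EFMM} confirmed this when $X$ is a metric graph, $p=2$ and $U(r)=r\log r$, although the entropy is not semi-convex along $W_2$-geodesics there. Their chain rule uses a regularisation adapted to the graph, together with the convexity of the Fisher information in $\rho$. For the metric slope they prove the one-sided bound $\cI\le|\partial\cF|^2$.

We remove the restrictions on $U$ and $p$, prove the opposite bound, and replace the graph by any doubling space of dimension $N$ with a $q$-Poincar\'e inequality. Examples are non-convex Lipschitz domains and compact sub-Riemannian manifolds. In terms of the pressure $P(r)=rU'(r)-U(r)$, our only further assumption is
\begin{equation}\label{eq:G}\tag{G}
q>N,\qquad\text{or}\qquad q<N\ \text{ and }\ \frac{P(s)}{s^{1-1/N}}\le C\,\frac{P(r)}{r^{1-1/N}}\quad\text{for }0<s<r.
\end{equation}
Metric graphs have $N=1$, so \eqref{eq:G} is void for them. The second alternative is McCann's condition \cite{McC} up to a constant. Since $N$ may always be increased, the entropy and the porous medium energies are admissible on every such space and for every $p$.

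\subsection*{The slope of the free energy}
Let $\cE$ and $\cI_0$ denote the energy and the dissipation for $W=0$. In Theorem~\ref{thm:slope} we prove
\begin{equation}\label{eq:intro}
\cE(\mu)-\cE(\nu)\le C\,\cI_0(\mu)^{1/q}\,W_p(\mu,\nu),\qquad |\partial\cF|^q(\mu)=\cI(\mu)\quad(\mu\ll\m).
\end{equation}
The first estimate has the form of the HWI inequality of Otto and Villani \cite{OV}, which holds with $C=1$ under nonnegative Ricci curvature. The proof is static. We lift a transport plan to the region under the graph of the target density, and apply pointwise Sobolev inequalities at each height. If $q<N$, there is an error term from mass that falls through many heights. It is controlled by a transport--capacity inequality.

\subsection*{Gradient flow structure}
From \eqref{eq:intro} we deduce that every $p$-absolutely continuous curve with $\cF(\mu_0)<\infty$ satisfies
\begin{equation}\label{eq:L}
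\cL_T(\mu):=\cF(\mu_T)-\cF(\mu_0)+\int_0^T\frac1p|\dot\mu|^p(t)+\frac1q\cI(\mu_t)\dd t\ \ge\ 0,
\end{equation}
with equality exactly for weak solutions of \eqref{eq:PDE} (Theorem~\ref{thm:EDE}). For superlinear $U$, the JKO scheme converges to such solutions along subsequences (Theorem~\ref{thm:JKO}).

One might hope for \eqref{eq:L} with no assumption on $U$ or on the space. Both hopes fail. On the flat torus with $q<N$ and $P(r)=r^\theta$, the inequality holds for all curves if and only if $\theta\ge1-1/N$. For the entropy, it fails on an interval with an unbounded potential. We leave open the borderline case $q=N$, where our results cover only $\theta>1-1/N$, and we do not discuss uniqueness.

\medskip

On metric graphs, the chain rule of \cite{EFMM} has been extended to vertices with reservoirs in \cite{HPS}. Weak curvature conditions are studied in \cite{Kr}, and doubly nonlinear equations are treated by other methods in \cite{MT}.

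On general metric measure spaces, Ambrosio, Gigli and Savar\'e \cite[Theorem 8.5]{AGS14} identify the heat flow with the gradient flow of the entropy, provided that the slope is a lower semicontinuous upper gradient. These properties follow from a lower Ricci bound; we obtain them on all compact Poincar\'e spaces. Without curvature bounds, the identification was proved for Heisenberg and Carnot groups in \cite{Ju,AS}, and a chain rule for the entropy on non-convex Riemannian domains is given in \cite{CFM}. For nonlinear diffusion on metric measure spaces see \cite{AMS}. Caillet and Santambrogio \cite{CS} prove a chain rule for general $U$ and $p$ on convex Euclidean domains, under an extra integrability assumption when McCann's condition fails. Example~\ref{ex:torus} shows, on the torus, that some such assumption is needed.

\subsection*{Organisation of the paper}
Section~\ref{sec:pre} fixes the setting, and Section~\ref{sec:CE} treats the continuity equation. Section~\ref{sec:slope} contains the proof of \eqref{eq:intro}. The gradient flow results are in Section~\ref{sec:GF} and the counterexamples in Section~\ref{sec:ex}.

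\section{Preliminaries}\label{sec:pre}

Throughout, $(X,\sd)$ is compact with more than one point, and $\m$ is a finite Borel measure with full support. Norms $\|\cdot\|_q$ refer to $\m$. The constant $C$ may change from line to line.

\subsection{Optimal transport and metric slopes}
The distance $W_p$ metrises weak convergence on the set $\cP(X)$ of probability measures. Let $\cF:\cP(X)\to(-\infty,\infty]$ be lower semicontinuous. Its local and global slopes are
\[
|\partial\cF|(\mu)=\limsup_{\nu\to\mu}\frac{(\cF(\mu)-\cF(\nu))^+}{W_p(\mu,\nu)},\qquad
\mathfrak l(\mu)=\sup_{\nu\ne\mu}\frac{(\cF(\mu)-\cF(\nu))^+}{W_p(\mu,\nu)},
\]
and both are $+\infty$ if $\cF(\mu)=\infty$. A function $g$ is a \emph{strong upper gradient} if $|\cF(\mu_b)-\cF(\mu_a)|\le\int_a^bg(\mu_t)|\dot\mu|(t)\dd t$ along all absolutely continuous curves, where $|\dot\mu|$ is the metric derivative. By \cite[Theorem 1.2.5]{AGS}, $\mathfrak l$ is a strong upper gradient.

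Let $\cF(\mu)<\infty$, and for $\tau>0$ let $\nu_\tau$ be a minimiser of
\begin{equation}\label{eq:step}
\nu\mapsto\cF(\nu)+\frac{W_p^p(\nu,\mu)}{p\tau^{p-1}}.
\end{equation}
De Giorgi's identity \cite[Theorem 3.1.4, Remark 3.1.7]{AGS} states that
\begin{equation}\label{eq:DG}
\cF(\nu_\tau)+\frac{W_p^p(\nu_\tau,\mu)}{p\tau^{p-1}}+\frac1q\int_0^\tau\frac{W_p^p(\nu_r,\mu)}{r^p}\dd r=\cF(\mu).
\end{equation}

We write $\Lip f$ for the global and $\lip f(x)$ for the local Lipschitz constant. Suppose that $f$ is Lipschitz and that the plans $\gamma_j$ have a common first marginal, with $\int\sd^p\dd\gamma_j\to0$. By the definition of $\lip f$,
\begin{equation}\label{eq:lip}
\Big(\frac{|f(x)-f(y)|}{\sd(x,y)}-\lip f(x)\Big)^+\to0\quad\text{in $\gamma_j$-probability}.
\end{equation}
Here and below, difference quotients are set to $0$ on the diagonal.

\subsection{Poincar\'e spaces}
Until the end of Section~\ref{sec:GF} we assume that, for some $N,\kappa\ge1$,
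\begin{align*}
\m(B(x,R))&\le C(R/r)^N\m(B(x,r)),\\
\fint_B|f-f_B|\dd\m&\le Cr\Big(\fint_{\kappa B}(\lip f)^q\dd\m\Big)^{1/q}
\end{align*}
for all balls $B=B(x,r)$, all $R\ge r$ and all Lipschitz $f$. Here $f_B$ is the mean of $f$ on $B$. We use the following facts from \cite{Ch,HK,KZ}, enlarging $\kappa$ if necessary; see also \cite{HKST}.

\begin{enumerate}[(S1)]
\item There are a measurable family of norms $|\cdot|_x$ on some $\R^\ell$, uniformly equivalent to the Euclidean norm, and a closed linear operator $\nabla$ from the Sobolev space $W^{1,q}\subset L^q(\m)$ to $L^q(\m;\R^\ell)$, such that $|\nabla f|$ is the minimal $q$-weak upper gradient of $f$. In particular $W^{1,q}$ is separable and reflexive. It is stable under truncation, $\nabla f=0$ a.e.\ on each level set of $f$, and the Poincar\'e inequality holds with $|\nabla f|$ in place of $\lip f$. Lipschitz functions are dense and satisfy $|\nabla f|=\lip f$ a.e.

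\item There is $q_0\in[1,q)$ with the following properties. Put $Mg(x)=\sup_r(\fint_{B(x,r)}|g|^{q_0}\dd\m)^{1/q_0}$, which is a bounded operator on $L^q(\m)$. For $f\in W^{1,q}$ and $x,y$ outside a null set,
\[
|f(x)-f(y)|\le C\sd(x,y)\big(M\nabla f(x)+M\nabla f(y)\big).
\]
If $q>N$, the essential oscillation of $f$ on $B$ is at most $Cr(\fint_{\kappa B}|\nabla f|^{q_0}\dd\m)^{1/q_0}$. In that case the term $M\nabla f(x)$ can therefore be omitted.

\item If $q<N$ and $1/q^*=1/q-1/N$, then
\[
\Big(\fint_B|f-f_B|^{q^*}\dd\m\Big)^{1/q^*}\le Cr\Big(\fint_{\kappa B}|\nabla f|^q\dd\m\Big)^{1/q}.
\]
\end{enumerate}
Velocities are measured in the norm dual to $|\cdot|_x$, which we also denote by $|\cdot|$. By doubling, if the centres of a family of balls of radius $r$ are $r$-separated, then any fixed dilates of these balls have bounded overlap.

\subsection{Free energy and dissipation}
Let $U:[0,\infty)\to\R$ be continuous, strictly convex and $C^1$ on $(0,\infty)$, with $U(0)=0$. We allow $U'(0)=-\infty$, and call $U$ \emph{superlinear} if $U'(\infty)=\infty$. Let $W$ be symmetric and Lipschitz. For $\mu\in\cP(X)$ with Lebesgue decomposition $\rho\m+\mu^\perp$, set
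\[
\cE(\mu)=\int U(\rho)\dd\m+U'(\infty)\mu^\perp(X),\qquad \cW(\mu)=\frac12\int W[\mu]\dd\mu,\qquad \cF=\cE+\cW.
\]
As is well known, $\cE$ is convex, lower semicontinuous and bounded below, and $\cW$ is continuous. A Lipschitz potential $V$ is included by adding $V(x)+V(y)$ to $W$. We assume \eqref{eq:G} until the end of Section~\ref{sec:GF}.

Write $\xi=U'(\rho)$, and $\xi_s=U'(\rho\vee s)$ for $s\in(0,\infty]$. If $\xi_s\in W^{1,q}$ for all $0<s<\infty$, then by locality there is a field $\nabla\xi$ on $\{\rho>0\}$ with $\nabla\xi_s=1_{\{\rho>s\}}\nabla\xi$.

\begin{definition}
In this situation put $w=\nabla\xi+\nabla W[\mu]$ and $\cI^a(\mu)=\int|w|^q\rho\dd\m$. Otherwise put $\cI^a(\mu)=\infty$. The \emph{dissipation} is $\cI(\mu)=\cI^a(\mu)$ if $\mu\ll\m$, and $\cI(\mu)=\infty$ if not. For $W=0$ we denote it by $\cI_0$.
\end{definition}

Clearly $\cI_0^{1/q}\le\cI^{1/q}+\Lip W$, and conversely. The inclusion of $W^{1,q}$ into $L^0(\m)$ has Borel image and Borel inverse by the Lusin--Souslin theorem. Hence $\cI$ is Borel, and along a curve the fields $w_t(x)$ can be chosen jointly measurable.

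\begin{remark}
A finite connected metric graph with $\m=e^{-V}\lambda$, where $\lambda$ is the length measure and $V$ is bounded, satisfies our assumptions with $N=1$ and every $q$. Functions in $W^{1,q}$ are continuous across the vertices. For $p=2$ and $U(r)=r\log r$, the functionals $\cF$ and $\cI$ are those of \cite{EFMM}.
\end{remark}

We will decompose $\xi$ along the levels $k_n=\Lambda^n$, $n\in\Z$. If $q>N$, take $\Lambda=2$. If $q<N$, use \eqref{eq:G} to choose $\Lambda\ge2$ with $P(\Lambda r)\ge2P(r)$ for all $r$. For $\mu$ with $\cI_0(\mu)<\infty$ set
\begin{gather*}
\zeta_n=\xi_{k_n},\qquad E_n=\{k_n\le\rho<k_{n+1}\},\\
\delta_n=U'(k_n)-U'(k_{n-1}),\qquad \phi_n=1-(\zeta_n-\zeta_{n-1})/\delta_n.
\end{gather*}
Thus $\phi_n=0$ on $\{\rho\le k_{n-1}\}$ and $\phi_n=1$ on $\{\rho\ge k_n\}$. Since $\sum_nk_n1_{\{\rho>k_n\}}\le2\rho$,
\begin{equation}\label{eq:levels}
\sum_nk_n\|\nabla\zeta_n\|_q^q+\sum_nk_n\delta_n^q\|\nabla\phi_n\|_q^q\le C\cI_0(\mu).
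\end{equation}
If $q<N$, we also have
\begin{equation}\label{eq:delta}
\delta_n\ge\frac{P(k_n)}{2k_n},\qquad U'(k_n)-U'(s)\le C\delta_n\Big(\frac{k_n}s\Big)^{1/N}\quad(0<s<k_n).
\end{equation}
The first bound follows from $\mathrm dP=r\dd U'$. The second follows from the first, from \eqref{eq:G}, and from
\[
U'(k)-U'(s)=\frac{P(k)}k-\frac{P(s)}s+\int_s^k\frac{P(r)}{r^2}\dd r.
\]

\section{The continuity equation}\label{sec:CE}

We only need curves that are absolutely continuous with respect to $\m$ at almost every time. For these, the arguments of \cite[Theorem 8.3.1]{AGS} and \cite{GH}, also used in \cite[Section 3]{EFMM}, adapt directly.

\begin{definition}
Let $(\mu_t)_{t\in[0,T]}$ be weakly continuous, with $\mu_t=\rho_t\m$ for a.e.\ $t$. A \emph{velocity field} for this curve is a field $v\in L^p(\mu_t\dd t;\R^\ell)$ such that, for every Lipschitz $\varphi$ and in the sense of distributions on $(0,T)$,
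\[
\ddt\int\varphi\dd\mu_t=\int\langle\nabla\varphi,v_t\rangle\dd\mu_t.
\]
\end{definition}

\begin{proposition}\label{prop:CE}
Let $(\mu_t)$ be as in the definition.
\begin{enumerate}[(i)]
\item If it is $p$-absolutely continuous, it has a velocity field with $\iint|v_t|^p\dd\mu_t\dd t\le\int|\dot\mu|^p\dd t$.
\item If it has a velocity field $v$, it is $p$-absolutely continuous and $|\dot\mu|(t)\le\|v_t\|_{L^p(\mu_t)}$ a.e.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Apply H\"older's inequality and \eqref{eq:lip} to optimal plans from $\mu_t$ to $\mu_{t+h}$. For a.e.\ $t$ and all Lipschitz $\varphi$ this gives
\[
\limsup_{h\to0}\frac1{|h|}\Big|\int\varphi\dd(\mu_{t+h}-\mu_t)\Big|\le\|\nabla\varphi\|_{L^q(\mu_t)}|\dot\mu|(t).
\]
Consider finite sums $\Phi=\sum a_i(t)\varphi_i(x)$ with $a_i\in C_c^1(0,T)$ and $\varphi_i$ Lipschitz. It follows that $\nabla\Phi\mapsto-\iint\partial_t\Phi\dd\mu_t\dd t$ is a well-defined functional on a subspace of $L^q(\mu_t\dd t;\R^\ell)$, of norm at most $\||\dot\mu|\|_{L^p}$. The Hahn--Banach theorem provides $v$.

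(ii) It suffices to show that
\begin{equation}\label{eq:BB}
W_p^p(\mu_a,\mu_b)\le(b-a)^{p-1}\int_a^b\!\!\int|v_t|^p\dd\mu_t\dd t\qquad(0<a<b<T).
\end{equation}
Mollify $\rho$ and $\rho v$ in time. By Jensen's inequality and weak continuity, we may assume that $t\mapsto\rho_t$ is $C^1$ with values in $L^1(\m)$, and that the equation holds at every time. For Lipschitz $\varphi$ let
\[
\varphi_t(x)=\inf_y\Big\{\varphi(y)+\frac{\sd^p(x,y)}{p(t-a)^{p-1}}\Big\}.
\]
This function is Lipschitz in $t$ and $x$, and $\partial_t\varphi_t+\frac1q(\lip\varphi_t)^q\le0$ for every $x$ and a.e.\ $t$ \cite[Section 3]{AGS13}. Hence
\[
\ddt\int\varphi_t\dd\mu_t\le\int\langle\nabla\varphi_t,v_t\rangle-\frac1q|\nabla\varphi_t|^q\dd\mu_t\le\frac1p\int|v_t|^p\dd\mu_t.
\]
Integration and Kantorovich duality give \eqref{eq:BB}.
\end{proof}

\section{The slope of the free energy}\label{sec:slope}

This section is devoted to the following result.

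\begin{theorem}\label{thm:slope}\mbox{}
\begin{enumerate}[(i)]
\item There is a constant $C$ such that, whenever $\cI_0(\mu)<\infty$, we have $\cE(\mu)<\infty$ and
\[
\cE(\mu)-\cE(\nu)\le C\,\cI_0(\mu)^{1/q}\,W_p(\mu,\nu)\qquad\text{for all }\nu\in\cP(X).
\]
\item $|\partial\cF|^q(\mu)=\cI(\mu)$ for every probability measure $\mu\ll\m$.
\item If $U$ is superlinear, then $|\partial\cF|^q=\cI$ on all of $\cP(X)$, and this functional is lower semicontinuous.
\end{enumerate}
\end{theorem}

\subsection{A transport--capacity inequality}
The next lemma limits how thinly mass can be spread by moving it across a level gap of a Sobolev function. It is not needed for metric graphs.

\begin{lemma}\label{lem:cap}
Let $q<N$ and $\beta=1-1/N$, so that $p\beta>1$, and let $\phi\in W^{1,q}$. Let $\sigma$ be a measure on triples $(x,y,s)\in X\times X\times(0,1)$, concentrated on $\{\phi(x)\ge1,\ \phi(y)\le0\}$. Suppose that its $x$-marginal is at most $\m$ and its $(y,s)$-marginal is at most $\m\otimes\mathrm ds$. Put $D=\int\sd^p(x,y)\dd\sigma$. Then
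\begin{equation}\label{eq:cap}
\int s^{-1/N}\dd\sigma\le C\|\nabla\phi\|_q\,D^{1/p}.
\end{equation}
Moreover, for every $\eps>0$ there is $C_{\eps,\phi}$, independent of $\sigma$, such that
\begin{equation}\label{eq:cap2}
\int s^{-1/N}\dd\sigma\le\eps D^{1/p}+C_{\eps,\phi}D^\beta.
\end{equation}
\end{lemma}

\begin{proof}
We use two observations. First, suppose that $\sigma'\le\sigma$ has mass $a$ and is concentrated on $\{y\in A\}$. Its $s$-marginal is at most $\m(A)\dd s$, so $a\le\m(A)$ and
\begin{equation}\label{eq:bath}
\int s^{-1/N}\dd\sigma'\le\beta^{-1}\m(A)^{1/N}a^\beta.
\end{equation}
Second, let $B$ be a ball of radius $\varrho$, and let $A',A''\subset B$ satisfy $\inf_{A'}\phi\ge\sup_{A''}\phi+\frac12$. On one of the two sets $|\phi-\phi_B|\ge\frac14$, so (S3) gives
\begin{equation}\label{eq:sob}
\m(B)^{q/N}\min\{\m(A'),\m(A'')\}^{1-q/N}\le C\varrho^q\int_{\kappa B}|\nabla\phi|^q\dd\m.
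\end{equation}

Put $J=\|\nabla\phi\|_q^q$. By optimising in $r$, \eqref{eq:cap} will follow from
\begin{equation}\label{eq:capr}
\int s^{-1/N}\dd\sigma\le C(r^qJ+r^{-p}D)\qquad\text{for all }r>0.
\end{equation}
Take a maximal $r$-separated set $\{x_i\}$, the balls $B_i=B(x_i,r)$, and a Borel partition of $X$ into sets $Q_i\subset B_i$. Call $i$ \emph{low} if $\phi\le\frac12$ on at least half of $B_i$, and \emph{high} otherwise. Split the pairs $(x,y)$ into $S_0=\{\sd<r\}$ and $S_j=\{2^{j-1}r\le\sd<2^jr\}$ for $j\ge1$.

\smallskip
\emph{Step 1: low indices.} Put
\[
e_i=\m(B_i\cap\{\phi\ge1\}),\qquad J_i=\int_{\kappa B_i}|\nabla\phi|^q\dd\m,\qquad D_i=r^{-p}\int_{\{x\in Q_i\}}\sd^p\dd\sigma.
\]
By \eqref{eq:sob}, $\m(B_i)^{q/N}e_i^{1-q/N}\le Cr^qJ_i$. The $\sigma$-mass of $\{x\in Q_i\}\cap S_j$ is at most $e_i$, and for $j\ge1$ it is also at most $C2^{-jp}D_i$. On this set $y$ lies in $2^{j+1}B_i$, which has measure at most $C2^{jN}\m(B_i)$. By \eqref{eq:bath}, the contribution of $j=0$ is at most
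\[
C\m(B_i)^{1/N}e_i^{1-1/N}\le C\m(B_i)^{q/N}e_i^{1-q/N}\le Cr^qJ_i.
\]
Since $p\beta>1$, the contribution of all $j\ge1$ is at most
\begin{align*}
C\m(B_i)^{1/N}\sum_j2^j\min\{e_i,2^{-jp}D_i\}^\beta
&\le C\m(B_i)^{1/N}e_i^{1/q-1/N}D_i^{1/p}\\
&\le C(r^qJ_i+D_i).
\end{align*}
The sum over all low $i$ is bounded by the right-hand side of \eqref{eq:capr}.

\smallskip
\emph{Step 2: high indices.} Let $A_j$ be the intersection of $\{\phi\le0\}$ with the union of the balls $2^{j+1}B_i$ over high $i$. Choose a maximal $2^jr$-separated family of high centres. The corresponding balls $B=2^{j+2}B_i$ cover $A_j$. In each of them apply \eqref{eq:sob} to $A'=B_i\cap\{\phi>\frac12\}$ and $A''=B\cap\{\phi\le0\}$. Since $\m(A')\ge c2^{-jN}\m(B)$ and $\m(B)\ge\m(A'')$, we get
\[
2^{-j(N-q)}\m(A'')\le C(2^jr)^q\int_{\kappa B}|\nabla\phi|^q\dd\m.
\]
Summing over these balls gives $\m(A_j)\le C2^{jN}r^qJ$.

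If $x\in Q_i$ with $i$ high and $(x,y)\in S_j$, then $y\in A_j$ for $\sigma$-almost every such triple. By \eqref{eq:bath}, the contribution of $j=0$ is at most $C\m(A_0)\le Cr^qJ$. That of $j\ge1$ is at most
\[
C(2^{jN}r^qJ)^{1/N}(2^{-jp}r^{-p}D)^\beta\le C2^{j(1-p\beta)}(r^qJ+r^{-p}D).
\]
This is summable, and \eqref{eq:capr} follows.

\smallskip
\emph{Step 3: proof of \eqref{eq:cap2}.} Choose a Lipschitz function $\psi$ such that $g=\phi-\psi$ satisfies $\|\nabla g\|_q\le\eps$. Choose $r_0>0$ with $r_0\Lip\psi\le\frac14$. By \eqref{eq:bath}, pairs with $\sd\ge r_0$ contribute at most $C(r_0^{-p}D)^\beta$. The other pairs satisfy $g(x)-g(y)\ge\frac34$. Sort them by the integer $n=\lceil4g(y)\rceil$, and apply \eqref{eq:cap} to the $n$-th class with the function $(4g-n)^+\wedge1$. The gradients of these functions are carried by disjoint sets. By H\"older's inequality, the total is at most $C\eps D^{1/p}$.
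\end{proof}

\subsection{Upper bounds}
Fix $\mu=\rho\m$ with $\cI_0(\mu)<\infty$. Let $\nu=\eta\m+\nu^\perp$ be a probability measure and $\gamma$ an optimal plan from $\mu$ to $\nu$. We lift $\gamma$ to a probability measure $\hat\gamma$ on $X\times X\times(0,\infty]$ as follows. Given $(x,y)$, the height $s$ equals $\infty$ if $y$ lies in a fixed $\m$-null set carrying $\nu^\perp$. Otherwise $s$ is uniformly distributed on $(0,\eta(y))$. On $\{s<\infty\}$, the $(y,s)$-marginal of $\hat\gamma$ is then at most $\m\otimes\mathrm ds$, \emph{whatever $\nu$ is}. Put
\[
\Gamma(x,y,s)=\xi(x)-\xi_s(y).
\]

\begin{lemma}\label{lem:point}
There are nonnegative functions $G(x)$, $H(y,s)$ and $R(x,y,s)$, independent of $\nu$, with $H(\cdot,\infty)=0$ and the following properties:
\begin{enumerate}[(i)]
\item $\Gamma\le C\sd(x,y)\big(G(x)+H(y,s)\big)+R$ holds $\hat\gamma$-a.e.;
\item $\|G\|_{L^q(\mu)}+\|H\|_{L^q(\m\otimes\mathrm ds)}\le C\cI_0(\mu)^{1/q}$;
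\item $\int R\dd\hat\gamma\le C\cI_0(\mu)^{1/q}W_p(\mu,\nu)$, and $\int R\dd\hat\gamma=o(W_p(\mu,\nu))$ as $\nu\to\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_n=M\nabla\zeta_n$, which is nonincreasing in $n$. Define $G=M_{n-1}$ on $E_n$, and $H(\cdot,s)=M_n$ for $s\in[k_n,k_{n+1})$. Then (ii) follows from \eqref{eq:levels}.

For $s=\infty$ we have $\Gamma\le0$ and set $R=0$. For $s<\infty$ we may assume that $x,y$ avoid the null sets in (S2) for all $\zeta_n$. Note that $\xi_s=\zeta_n\vee U'(s)$ for $s\ge k_n$, and truncation does not increase differences. So if $q>N$, then
\[
\Gamma\le\xi_s(x)-\xi_s(y)\le C\sd(x,y)H(y,s),
\]
and we take $R=0$.

Let $q<N$. For $x\in E_n$ put $s'=s\vee k_{n-1}$ and $R=\xi_{s'}(y)-\xi_s(y)$. Then
\[
\Gamma-R\le\xi_{s'}(x)-\xi_{s'}(y)\le C\sd(x,y)\big(G(x)+H(y,s)\big),
\]
which is (i). The function $R$ vanishes outside the disjoint sets
\[
\Omega_n=\{x\in E_n,\ \rho(y)<k_{n-1},\ s<k_{n-1}\}.
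\]
On $\Omega_n$ we have $\phi_n(x)=1$ and $\phi_n(y)=0$, and $R\le C\delta_n(k_n/s)^{1/N}$ by \eqref{eq:delta}. The image of $k_{n+1}^{-1}\hat\gamma|_{\Omega_n}$ under $s\mapsto s/k_{n+1}$ satisfies the hypotheses of Lemma~\ref{lem:cap}. Therefore
\[
\int_{\Omega_n}R\dd\hat\gamma\le Ck_n^{1/q}\delta_n\|\nabla\phi_n\|_q\Big(\int_{\Omega_n}\sd^p\dd\hat\gamma\Big)^{1/p}.
\]
H\"older's inequality and \eqref{eq:levels} give the first claim in (iii). They also show that the sum over $|n|>n_0$ is at most $\eps W_p(\mu,\nu)$ for large $n_0$, uniformly in $\nu$. Each of the remaining terms is $o(W_p(\mu,\nu))$ by \eqref{eq:cap2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}(i)]
By Lemma~\ref{lem:point} and H\"older's inequality,
\[
\int\Gamma^+\dd\hat\gamma\le C\cI_0(\mu)^{1/q}W_p(\mu,\nu).
\]
For $\nu=c\m$ with $c=1/\m(X)$ we have $\xi(x)\le\xi_c(y)+\Gamma^+$, so $\xi^+\in L^1(\mu)$. Since $-C(1+\rho)\le U(\rho)\le\rho\xi$, it follows that $\xi\in L^1(\mu)$ and $\cE(\mu)<\infty$.

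Now let $\cE(\nu)<\infty$. We have the pointwise inequality
\[
U(\rho)-U(\eta)\le\rho U'(\rho)-\int_0^\eta U'(\rho\vee s)\dd s,
\]
with $0\cdot U'(0)=0$. Indeed, it is an equality if $\eta\ge\rho$, and the tangent inequality if $\eta<\rho$. Integrating it and adding the singular part yields
\begin{equation}\label{eq:lift}
\cE(\mu)-\cE(\nu)\le\int\Gamma\dd\hat\gamma,
\end{equation}
which finishes the proof.
\end{proof}

To remove the constant from the local estimate, we use a standard consequence of strict convexity.

\begin{lemma}\label{lem:TV}
Let $\mu=\rho\m$ have finite energy. If $\nu_j\to\mu$ weakly and $\limsup\cF(\nu_j)\le\cF(\mu)$, then $\nu_j\to\mu$ in total variation. In particular, $\Lip(W[\nu_j]-W[\mu])\to0$.
\end{lemma}

\begin{proof}
Let $\eta_j$ be the density of the absolutely continuous part of $\nu_j$. By lower semicontinuity of $\cE$ and continuity of $\cW$,
\[
\int\frac{U(\rho)+U(\eta_j)}2-U\Big(\frac{\rho+\eta_j}2\Big)\dd\m=\frac{\cE(\mu)+\cE(\nu_j)}2-\cE\Big(\frac{\mu+\nu_j}2\Big)\to0.
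\]
The integrand is positive for $\eta_j\ne\rho$ and increases as $\eta_j$ moves away from $\rho$. So $\eta_j\to\rho$ in measure, and $\|\mu-\nu_j\|_{TV}=2\int(\rho-\eta_j)^+\dd\m\to0$.
\end{proof}

\begin{proposition}\label{prop:upper}
For every $\mu\in\cP(X)$ we have $|\partial\cF|^q(\mu)\le\cI(\mu)$.
\end{proposition}

\begin{proof}
Assume $\cI(\mu)<\infty$. It suffices to consider sequences $\nu_j\to\mu$ with $\cF(\nu_j)\le\cF(\mu)$, and Lemma~\ref{lem:TV} applies to these. Write $V=W[\mu]$ and $d_j=W_p(\mu,\nu_j)$. Then
\[
\cW(\mu)-\cW(\nu_j)-\int V\dd(\mu-\nu_j)=-\frac12\int(W[\mu]-W[\nu_j])\dd(\mu-\nu_j)=o(d_j).
\]
Define
\[
Z=\Big(\frac{\Gamma-R+V(x)-V(y)}{\sd(x,y)}-|w|(x)\Big)^+.
\]
By \eqref{eq:lift} and Lemma~\ref{lem:point},
\[
\cF(\mu)-\cF(\nu_j)\le\big(\cI(\mu)^{1/q}+\|Z\|_{L^q(\hat\gamma_j)}\big)d_j+o(d_j).
\]
We have $Z\le C(G+H)+\Lip V$. The marginals of $\hat\gamma_j$ are dominated by the fixed measures $\mu$ and $\m\otimes\mathrm ds$, so $Z^q$ is integrable with respect to $\hat\gamma_j$, uniformly in $j$. It remains to show that $Z\to0$ in $\hat\gamma_j$-probability.

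Given $\eps>0$, choose $n$ and $A$ such that $F=\{\rho>k_n,\ M_n\le A\}$ satisfies $\mu(F)>1-\eps$. By (S2), after removing a null set from $F$, the function $\xi|_F$ extends to a Lipschitz function $f$ on $X$. By (S1), $\lip(f+V)=|w|$ a.e.\ on $F$. For $x,y\in F$ we have $\Gamma-R\le f(x)-f(y)$. Hence \eqref{eq:lip}, applied to $f+V$, shows that $Z1_{\{x,y\in F\}}\to0$ in probability. The complementary event has probability at most $\mu(F^c)+\nu_j(F^c)\le2\eps+o(1)$, by convergence in total variation.
\end{proof}

\subsection{Lower bounds}
We compare $\mu$ with the minimisers of \eqref{eq:step}, using their optimality condition.

\begin{lemma}\label{lem:EL}
Every minimiser $\nu$ of \eqref{eq:step} satisfies $\cI^a(\nu)\le W_p^p(\nu,\mu)/\tau^p$.
\end{lemma}

\begin{proof}
Let $c=\sd^p/(p\tau^{p-1})$ and $\varphi^c(y)=\inf_x\{c(x,y)-\varphi(x)\}$. Let $K$ be the compact convex set of functions that vanish at a fixed point and have Lipschitz constant at most $\Lip c$. Set
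\[
\Phi(\nu',\varphi)=\cE(\nu')+\int(W[\nu]+\varphi)\dd\nu'+\int\varphi^c\dd\mu.
\]
Compare $\nu$ with $(1-\eps)\nu+\eps\nu'$ in \eqref{eq:step} and let $\eps\to0$. By convexity and Kantorovich duality, $\nu$ minimises $\nu'\mapsto\max_K\Phi(\nu',\cdot)$. The function $\Phi$ is convex in $\nu'$, and concave and continuous in $\varphi$. The minimax theorem \cite{Fan} therefore gives $\varphi\in K$ such that $(\nu,\varphi)$ is a saddle point.

Write $\nu=\eta\m+\nu^\perp$; we may assume $\eta\not\equiv0$. Varying $\eta$ at fixed mass in $\Phi(\cdot,\varphi)$, we find a constant $c_0$ with
\[
U'(\eta)=\max\{c_0-W[\nu]-\varphi,\ U'(0)\}\quad\m\text{-a.e.}
\]
So the truncations $U'(\eta\vee s)$ are Lipschitz, and $w=-\nabla\varphi$ on $\{\eta>0\}$.

Also, $\varphi$ is a Kantorovich potential. For $(x,y)$ in the support of an optimal plan from $\nu$ to $\mu$, we thus have $\varphi(z)-\varphi(x)\le c(z,y)-c(x,y)$ for all $z$. Hence the ascending slope of $\varphi$ at $x$ is at most $(\sd(x,y)/\tau)^{p-1}$. The ascending slope of a Lipschitz function is an upper gradient, so it dominates $|\nabla\varphi|$ a.e. Taking $q$-th powers and integrating gives the claim.
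\end{proof}

\begin{lemma}\label{lem:lsc}
If $\mu_j\to\mu=\rho\m$ in total variation, then $\cI(\mu)\le\liminf\cI^a(\mu_j)$.
\end{lemma}

\begin{proof}
We may assume that $\cI^a(\mu_j)$ converges to a finite limit and that the densities satisfy $\rho_j\to\rho$ a.e. Fix $s>0$. The functions $U'(\rho_j\vee s)$ have gradients bounded in $L^q$, and each is bounded by a fixed constant on half of $X$. By the Poincar\'e inequality they are bounded in $W^{1,q}$, so they converge weakly to $\xi_s$. Moreover, $\nabla W[\mu_j]\to\nabla W[\mu]$ uniformly.

Let $F\subset\{2s<\rho<1/s\}$ be a set on which $\rho_j\to\rho$ uniformly. Weak lower semicontinuity of the norm gives $\int_F|w|^q\dd\mu\le\lim\cI^a(\mu_j)$. By Egorov's theorem, such sets exhaust $\{\rho>0\}$ as $s\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}(ii) and (iii)]
Let $\mu\ll\m$ have finite slope. The minimisers $\nu_\tau$ converge to $\mu$ as $\tau\to0$, in total variation by Lemma~\ref{lem:TV}. By Young's inequality,
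\[
\cF(\mu)-\cF(\nu_\tau)-\frac{W_p^p(\nu_\tau,\mu)}{p\tau^{p-1}}\le\frac\tau q\big(|\partial\cF|(\mu)+o(1)\big)^q.
\]
Together with \eqref{eq:DG} and Lemmas~\ref{lem:EL} and~\ref{lem:lsc}, this gives
\[
\cI(\mu)\le\liminf_{r\to0}\frac{W_p^p(\nu_r,\mu)}{r^p}\le|\partial\cF|^q(\mu).
\]
In view of Proposition~\ref{prop:upper}, this proves (ii).

Let $U$ be superlinear. If $\mu\not\ll\m$, then both sides in (iii) are infinite. Suppose that $\mu_j\to\mu$ with $\cI(\mu_j)$ bounded. By (i) with $\nu=\m/\m(X)$, the energies are bounded, so $\cF(\mu)<\infty$ and $\mu\ll\m$. By (i) with $\nu=\mu$, we have $\limsup\cF(\mu_j)\le\cF(\mu)$. Lemmas~\ref{lem:TV} and~\ref{lem:lsc} now give lower semicontinuity.
\end{proof}

\begin{corollary}\label{cor:ug}
The functional $\cI^{1/q}$ is a strong upper gradient of $\cF$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:slope}(i) gives $\mathfrak l\le C(1+\cI^{1/q})$. If $\cI(\mu_t)^{1/q}|\dot\mu|(t)$ is integrable, then $t\mapsto\cF(\mu_t)$ is therefore absolutely continuous, and its derivative vanishes a.e.\ on $\{|\dot\mu|=0\}$. (To include the endpoints, extend the curve by reflection.) At almost every other time, the derivative is bounded in modulus by $|\partial\cF|(\mu_t)|\dot\mu|(t)$. Now apply Proposition~\ref{prop:upper}.
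\end{proof}

\section{Gradient flows}\label{sec:GF}

\subsection{Energy-dissipation equality}

\begin{definition}
A weakly continuous curve $(\mu_t)_{t\in[0,T]}$ is a \emph{weak solution} of \eqref{eq:PDE} if $\int_0^T\cI(\mu_t)\dd t<\infty$ and it has a velocity field $v$ with
\begin{equation}\label{eq:dual}
|v_t|^p=|w_t|^q=-\langle w_t,v_t\rangle\qquad\mu_t\dd t\text{-a.e.}
\end{equation}
\end{definition}

If the norms $|\cdot|_x$ are Euclidean, as on a metric graph, then \eqref{eq:dual} means $v=-|w|^{q-2}w$. For $p=2$ and the entropy we recover the weak solutions with finite dissipation of \cite{EFMM}. Recall the functional $\cL_T$ from \eqref{eq:L}.

\begin{theorem}\label{thm:EDE}
Every $p$-absolutely continuous curve $(\mu_t)_{t\in[0,T]}$ with $\cF(\mu_0)<\infty$ satisfies $\cL_T(\mu)\ge0$. Equality holds if and only if the curve is a weak solution of \eqref{eq:PDE}. Moreover, every weak solution is $p$-absolutely continuous and has $\cF(\mu_0)<\infty$.
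\end{theorem}

The inequality is already contained in Corollary~\ref{cor:ug}. To characterise equality we need to know that $w$ is a limit of gradients of test functions. This is not a consequence of (S1) alone, because the weight $\rho$ may be unbounded.

\begin{lemma}\label{lem:dense}
If $\cI(\mu)<\infty$, there are Lipschitz functions $\varphi_j$ with $\nabla\varphi_j\to w$ in $L^q(\mu;\R^\ell)$.
\end{lemma}

\begin{proof}
Fix $n_0$ so large that $b=k_{n_0}>1/\m(X)$, and let $g=\zeta_{n_0}-\zeta_{-n_0}$. This function is bounded and nonnegative, and it vanishes on $\{\rho\ge b\}$. Since $-\nabla g\to\nabla\xi$ in $L^q(\mu)$ as $n_0\to\infty$, it suffices to approximate $\nabla g$. Constants may now depend on $n_0$ and $\mu$.

Call a ball $B$ of radius $r$ \emph{heavy} if $\mu(B)>\Lambda(b+1)\m(B)$, and \emph{light} otherwise. We claim that there is $h\in L^1(\m)$, with $h\ge|\nabla g|^q$, such that
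\begin{equation}\label{eq:heavy}
(g_B)^q\le Cr^q\fint_{\kappa B}h\dd\m\qquad\text{for all heavy }B.
\end{equation}
If $q>N$, this follows from (S2), because $g$ vanishes on a subset of $B$ of positive measure.

If $q<N$, put $u=\sum_{n>n_0}k_n^{1/q^*}\phi_n$. Then $u=0$ on $\{\rho\le b\}$, and $\rho\le\Lambda(b+u^{q^*})$. By \eqref{eq:delta} and \eqref{eq:G}, $\delta_n\ge ck_n^{-1/N}$ for $n>n_0$. Hence
\[
\sum_{n>n_0}k_n^{1-q/N}\|\nabla\phi_n\|_q^q<\infty
\]
by \eqref{eq:levels}, and $u\in W^{1,q}$ by the Poincar\'e inequality. One of $g$ and $u$ vanishes on half of $B$. If $g$ does, the Poincar\'e inequality gives \eqref{eq:heavy}. If $u$ does, then $\fint_Bu^{q^*}\dd\m>1$ and (S3) give $1\le Cr^q\fint_{\kappa B}|\nabla u|^q\dd\m$. As $g$ is bounded, \eqref{eq:heavy} holds with $h=|\nabla g|^q+|\nabla u|^q$.

Now take balls $B_i$ of radius $r$ centred on a maximal $\frac r2$-separated set, and a subordinate partition of unity $\chi_i$ with $\Lip\chi_i\le C/r$. The discrete convolution $\tilde g_r=\sum_ig_{B_i}\chi_i$ converges to $g$ in $L^q(\m)$. By the Poincar\'e inequality, $|\nabla\tilde g_r|^q\le C\fint_{CB_i}|\nabla g|^q\dd\m$ on $B_i$. Let $g_r$ be the same sum taken over light balls only. By \eqref{eq:heavy},
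\[
\|g_r-\tilde g_r\|_q\le Cr,\qquad |\nabla g_r|^q\le C\fint_{CB_i}h\dd\m\quad\text{on }B_i.
\]
Since $g_r$ vanishes outside the light balls, we conclude that
\[
\int|\nabla g_r|^q\dd(\m+\mu)\le C\sum_{B_i\text{ light}}\m(B_i)\fint_{CB_i}h\dd\m\le C\|h\|_1.
\]
As $\nabla$ is closed, $\nabla g_r\to\nabla g$ weakly in $L^q(\m+\mu;\R^\ell)$. By Mazur's lemma, suitable convex combinations converge strongly.
\end{proof}

\begin{proposition}[Chain rule]\label{prop:chain}
Suppose that $(\mu_t)_{t\in[0,T]}$ has a velocity field $v$ and that $\int_0^T\cI(\mu_t)\dd t<\infty$. Then $t\mapsto\cF(\mu_t)$ is absolutely continuous on $[0,T]$, and
\[
\ddt\cF(\mu_t)=\int\langle w_t,v_t\rangle\dd\mu_t\qquad\text{for a.e.\ }t.
\]
\end{proposition}

\begin{proof}
The curve is $p$-absolutely continuous by Proposition~\ref{prop:CE}, and $\cF(\mu_t)$ is finite for a.e.\ $t$. So $\cF(\mu_t)$ is absolutely continuous by Corollary~\ref{cor:ug}. For Lipschitz $\varphi$, the functional $\cF(\mu)-\int\varphi\dd\mu$ is the free energy with kernel $W(x,y)-\varphi(x)-\varphi(y)$. Applying the corollary to it, we obtain
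\begin{equation}\label{eq:pert}
\Big|\ddt\cF(\mu_t)-\int\langle\nabla\varphi,v_t\rangle\dd\mu_t\Big|\le\|w_t-\nabla\varphi\|_{L^q(\mu_t)}|\dot\mu|(t)\qquad\text{for a.e.\ }t.
\end{equation}
For each integer $L$ choose a countable $W^{1,q}$-dense subset of $\{\Lip\varphi\le L\}$. Outside one null set of times, \eqref{eq:pert} holds for all of these functions. By dominated convergence it then holds for all Lipschitz $\varphi$. At each such time let $\nabla\varphi\to w_t$, using Lemma~\ref{lem:dense}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:EDE}]
The last assertion follows from Propositions~\ref{prop:CE} and~\ref{prop:chain}. If $\int_0^T\cI(\mu_t)\dd t=\infty$, then $\cL_T(\mu)=\infty$ and the curve is not a weak solution. Otherwise, take $v$ from Proposition~\ref{prop:CE}(i). The chain rule gives
\[
\cL_T(\mu)\ge\int_0^T\!\!\int\langle w_t,v_t\rangle+\frac1p|v_t|^p+\frac1q|w_t|^q\dd\mu_t\dd t\ge0.
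\]
If $\cL_T(\mu)=0$, then equality holds a.e.\ in Young's inequality, which is \eqref{eq:dual}. Conversely, for a weak solution the chain rule gives $\ddt\cF(\mu_t)=-\cI(\mu_t)$, and Proposition~\ref{prop:CE}(ii) gives $|\dot\mu|^p(t)\le\cI(\mu_t)$. Hence $\cL_T(\mu)\le0$.
\end{proof}

\subsection{Approximation via the JKO scheme}
Given $\tau>0$, set $\mu_0^\tau=\mu_0$ and let $\mu_n^\tau$ minimise \eqref{eq:step} with $\mu=\mu_{n-1}^\tau$. Minimisers exist by compactness. Put $\bar\mu_t^\tau=\mu_n^\tau$ for $t\in((n-1)\tau,n\tau]$.

\begin{theorem}\label{thm:JKO}
Let $U$ be superlinear and $\cF(\mu_0)<\infty$. Every sequence $\tau\to0$ has a subsequence along which $\bar\mu_t^\tau\to\mu_t$ weakly for all $t\ge0$. Every such limit is a weak solution of \eqref{eq:PDE} on each interval $[0,T]$.
\end{theorem}

\begin{proof}
For $t=(n-1)\tau+r$ with $0<r\le\tau$, let $\tilde\mu_t^\tau$ minimise \eqref{eq:step} with step $r$ and $\mu=\mu_{n-1}^\tau$. Put $g_\tau(t)=W_p^p(\tilde\mu_t^\tau,\mu_{n-1}^\tau)/r^p$. Minimisers have no singular part, so $g_\tau(t)\ge\cI(\tilde\mu_t^\tau)$ by Lemma~\ref{lem:EL}. Summing \eqref{eq:DG} gives
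\[
\cF(\mu_n^\tau)+\frac1p\sum_{i=1}^n\frac{W_p^p(\mu_i^\tau,\mu_{i-1}^\tau)}{\tau^{p-1}}+\frac1q\int_0^{n\tau}g_\tau\dd t=\cF(\mu_0).
\]
We now use the standard compactness argument of \cite[Section 3.3]{AGS}. Along a subsequence, $\bar\mu_t^\tau$ and $\tilde\mu_t^\tau$ converge for every $t$ to the same locally $p$-absolutely continuous curve. With $n=\lceil T/\tau\rceil$, the lower limit of the sum is at least $\int_0^T|\dot\mu|^p\dd t$. Fatou's lemma and Theorem~\ref{thm:slope}(iii) then give $\cL_T(\mu)\le0$, and Theorem~\ref{thm:EDE} applies.
\end{proof}

\section{Failure of the energy-dissipation inequality}\label{sec:ex}

In both examples $W=0$. We construct a Lipschitz curve along which the energy decreases while the dissipation is negligible. Running through it slowly makes $\cL_T$ negative.

The first example shows that the exponent in \eqref{eq:G} cannot be lowered. Mass travels along a dyadic tree, as in branched transport \cite{Xia}.

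\begin{example}\label{ex:torus}
Let $X=\R^N/\Z^N$ with Lebesgue measure, let $q<N$, and let $U(r)=r^\theta/(\theta-1)$ with $0<\theta<1-1/N$. Then $P(r)=r^\theta$. We construct a Lipschitz curve with $\cL_T<0$.

Choose $\alpha>0$ with $\theta-1/p<\alpha<1/q-1/N$, and decreasing radii $0<r_n\le2^{-n-2}$ to be fixed later. Let $(x,u)$ be uniformly distributed on $[0,1)^N\times[0,1)$. Let $Z$ be an independent random vector in $\R^N$ with density $\omega(z)=c(1-|z|)_+^{1/\alpha}$. For $n\ge0$ put
\[
x_n=2^{-n}\lfloor2^nx\rfloor,\qquad t_n=2^{-n}(\lfloor2^nu\rfloor+2).
\]
Then $t_0=2$, $t_n\downarrow u$, and $t_n-t_{n+1}\ge2^{-n-1}$. Define a random path by $Y_t=x$ for $t\le u$ and $Y_{t_n}=x_n+r_nZ$, with affine interpolation in between. Its Lipschitz constant is bounded in terms of $N$ alone. The same is therefore true in $W_p$ for
\[
\mu_t=\tfrac12\m+\tfrac12\operatorname{law}(Y_t),\qquad t\in[0,2].
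\]

Condition on $\{t_{n+1}<t\le t_n\}$ and on the dyadic cube of generation $n+1$ containing $(x,u)$. This shows that $\mu_t$ has density $\rho=b+\sum_i\rho_i$, where $b=\frac12+\frac12(1-t)^+$ is constant in space. Each $\rho_i$ is a translate of $ar^{-N}\omega(\cdot/r)$ with $a\le1$. For each $n$ there are at most $2^{(n+1)(N+1)}$ such terms, and they have $r\le r_n$.

Let $F'(r)=\theta r^{\theta-1-1/p}$. For any partial sum $\tilde\rho$ containing $b$ and $\rho_i$, we have $F'(\tilde\rho)\le C\rho_i^{\alpha-1}$, since $\tilde\rho\ge\frac12$. Therefore
\[
\|\nabla F(\tilde\rho)\|_q\le C\sum_i\|\nabla\rho_i^\alpha\|_q\le C\sum_n2^{(n+1)(N+1)}r_n^{N(1/q-1/N-\alpha)}.
\]
By lower semicontinuity the same bound holds for $F(\rho)$. Now $\xi$ is a Lipschitz function of $F(\rho)$, and $\cI(\mu_t)=\|\nabla F(\rho)\|_q^q$. So for any $\eps>0$, small enough radii give $\cI(\mu_t)\le\eps$ for all $t$.

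On the other hand, $\mu_0=\m$, while $\mu_2$ has density $\frac12+\frac12r_0^{-N}\omega(\cdot/r_0)$. For small $r_0$ this gives
\[
\cE(\mu_2)-\cE(\mu_0)\ge\frac{1-2^{-\theta}-Cr_0^{N(1-\theta)}}{1-\theta}\ge c_0>0.
\]
The reversed curve $t\mapsto\mu_{2-2t/T}$ has $\cL_T\le-c_0+CT^{1-p}+T\eps$. This is negative if we first choose $T$ large and then $\eps$ small.
\end{example}

The second example shows that the assumptions on the space cannot be dropped, even for the entropy on a single edge. Here $\cI$ is defined through minimal weak upper gradients, which make sense on any metric measure space.

\begin{example}
Let $X=[0,1]$ with Lebesgue measure $\lambda$, and let $U(r)=r\log r$. Let $V=nq\log3$ on the gaps of length $3^{-n}$ of the middle-thirds Cantor set, and put $\m=e^{-V}\lambda$. Note that $V\in L^r(\lambda)$ for all $r<\infty$.

For large $n$, the two intervals of length $3^{-n}$ adjacent to a given gap contain only gaps shorter than $3^{-n}$. Cutting off the indicator function of the gap linearly on these intervals costs $q$-energy at most $2\cdot3^{nq}3^{-n}3^{-nq}\to0$. So this indicator function has zero minimal weak upper gradient. By approximation, so does every function in $L^q(\m)$ that is constant on each gap.

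Let $g=1$ on $(\frac13,\frac23)$ and $g=-\frac12$ elsewhere, and put $\mu_t=(1+tg)\lambda$ for $0\le t\le1$. The Lebesgue densities are at least $\frac12$ and the flux $-\int_0^xg\dd\lambda$ is bounded, so the curve is Lipschitz in $W_p$. Its densities with respect to $\m$ are constant on each gap, so $\cI(\mu_t)=0$. The entropy is finite, and
\[
\ddt\Big|_{t=0}\cE(\mu_t)=\int gV\dd\lambda<0,
\]
because $V$ is smallest on the middle gap. Choose $t_0$ with $\cE(\mu_{t_0})<\cE(\mu_0)$. For large $T$, the curve $t\mapsto\mu_{t_0t/T}$ has $\cL_T<0$.
\end{example}

\end{document}
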